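\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\hA{{\widehat A}}\def\hB{{\widehat B}}\def\hC{{\widehat C}}
\def\hP{{\widehat P}}\def\hQ{{\widehat Q}}\def\hH{{\widehat H}}
\def\hb{{\widehat b}}\def\hc{{\widehat c}}\def\ha{{\widehat\lambda}}
\def\calH{{\mathcal H}}\def\calJ{{\mathcal J}}\def\calK{{\mathcal K}}
\def\calR{{\mathcal R}}\def\calT{{\mathcal T}}
\def\ii{\mathrm{i}}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
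\newtheorem{example}[theorem]{Example}

\title{Global $\calH_2$-optimality of tangential interpolants\\ of MIMO linear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a reduced-order model $\hH$ of degree $n$ that satisfies the tangential interpolation conditions of $\calH_2$ model reduction is a global minimizer of the error. We prove that it is the unique global minimizer as soon as its error is less than half the distance from $\hH$ to the systems of degree at most $n-1$. This holds for all numbers of inputs and outputs and for poles of any order, and a sufficient form of the condition can be tested with one additional $n\times n$ Lyapunov equation. The constant $1/2$ is optimal for every single-input single-output (SISO) reduced model and for every Jordan structure. The same condition makes the iterative rational Krylov algorithm locally convergent. Finally, we show that deciding whether a given strict local minimizer is global is coNP-hard, and that $\calH_2$-optimal model reduction is NP-hard, already for SISO systems.
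\end{abstract}

\section{Introduction}

Let $H(s)$ be a real, stable, strictly proper $p\times m$ transfer function, and let $\calR_n$ be the set of rational functions of this kind with McMillan degree at most $n$. The subject of this paper is the minimization of
\[
\calJ(G):=\|H-G\|_{\calH_2}^2,\qquad G\in\calR_n .
\]
A candidate solution of degree exactly $n\ge1$ will be written
\begin{equation}\label{eq:hH}
\hH(s)=\hC(sI_n-\hA)^{-1}\hB,\qquad (\hA,\hB,\hC)\ \text{real and minimal},\quad \hA\ \text{stable}.
\end{equation}

The first-order theory of this problem is well developed. Wilson \cite{Wil70} computed the gradient of $\calJ$. Its vanishing was expressed through interpolation at the mirror images of the poles of $\hH$ by Meier and Luenberger \cite{ML67} for SISO systems, and in \cite{GAB08,BKVW10} for multiple-input multiple-output (MIMO) systems with simple poles. Van Dooren, Gallivan and Absil \cite[Theorem~4.8]{VGA08} removed the restriction on the poles: every stationary point satisfies tangential interpolation conditions whose orders are given by the Jordan blocks of $\hA$. They also exhibited nonglobal local minima, which these conditions cannot tell apart from the optimum.

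Less is known about global optimality. For SISO systems one can enumerate all stationary points \cite{HMC07,LAD23}, but the generic number of complex solutions of the equations involved is $\sum_{j=0}^n\binom{N-n-1+j}{j}2^j$ when $H$ has degree $N$ \cite{LKD26}. Convex relaxations \cite{JH02,NI18} and Hankel operators \cite{BCQ15} give bounds on the optimal error, which need not be attained. Uniqueness of the stationary point has been proved for special scalar functions, such as certain Markov functions, Cauchy transforms and the exponential \cite{BW93,BSaW96,BStW01,BY09}. The closest precursor of our main result is the comparison criterion used in \cite{BStW01,BY09}. It shows that a scalar stationary point is a \emph{local} minimizer when its error is, pointwise on the boundary, at most half its deviation from a suitable function with $n-1$ poles.

In this paper we strengthen the theorem of \cite{VGA08} to a criterion for global optimality. Put
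\[
\eps:=\|H-\hH\|_{\calH_2},\qquad d:=\inf_{G\in\calR_{n-1}}\|\hH-G\|_{\calH_2}.
\]
Theorem~\ref{thm:main} states that the interpolation conditions imply
\[
\calJ(G)-\calJ(\hH)\ \ge\ \Bigl(1-\frac{2\eps}{d}\Bigr)\|G-\hH\|_{\calH_2}^2\qquad\text{for all }G\in\calR_n .
\]
An interpolant with $\eps<d/2$ is therefore the unique global minimizer. No assumption is made on $n$, $m$, $p$, the poles of $\hH$, or the class to which $H$ belongs. The number $d$ depends on the reduced model alone, and we give a formula for it. Theorem~\ref{thm:sharp} shows that, for \emph{every} $\hH$, an error exceeding $\frac{mp}{mp+1}d$ no longer guarantees even local optimality. For SISO systems the threshold is thus exactly $d/2$. In geometric terms these are estimates of reach type, in the sense of Federer \cite{Fed59}.

One would prefer an efficient test that is necessary as well as sufficient, with no restriction on the error. Theorem~\ref{thm:hard} shows that no such test exists unless $\mathrm P=\mathrm{NP}$. We know of no earlier hardness result for $\calH_2$-optimal model reduction.

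Section~\ref{sec:problem} collects background material, and Section~\ref{sec:stat} puts the stationarity conditions in the form that we need. We claim no novelty for these two sections. The distance $d$ is computed in Section~\ref{sec:dist}. The main theorem and its sharpness are proved in Section~\ref{sec:global}, and consequences for algorithms follow in Section~\ref{sec:algs}. Section~\ref{sec:hard} treats complexity, Section~\ref{sec:DT} treats discrete time, and Section~\ref{sec:conc} concludes.

\section{The $\calH_2$ approximation problem}\label{sec:problem}

We write $\calH_2$ for the Hardy space of the right half-plane, consisting of matrix functions with real impulse response and of the size required by the context. The function $H\in\calH_2$ need not be rational. With $F^\sim(s):=F(-s)^T$, the inner product is
\[
\langle F,G\rangle=\frac1{2\pi}\int_{-\infty}^\infty\tr\,(F^\sim G)(\ii\omega)\,d\omega ,
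\]
and $\|\cdot\|$ is the associated norm. Let $\Pi_+$ be the orthogonal projector from $L_2(\ii\R)$ onto $\calH_2$. Functions in its kernel are called \emph{antistable}. A square, stable, proper rational $\Theta$ is \emph{all-pass} if $\Theta^\sim\Theta=I$. In that case $\Theta\,\Pi_+(\Theta^\sim F)$ is the orthogonal projection of $F\in\calH_2$ onto $\Theta\calH_2$.

For the model \eqref{eq:hH}, set $R(s):=(sI_n-\hA)^{-1}$. The gramians $\hP,\hQ\succ0$ solve
\begin{equation}\label{eq:lyap}
\hA\hP+\hP\hA^T+\hB\hB^T=0,\qquad \hA^T\hQ+\hQ\hA+\hC^T\hC=0,
\end{equation}
so that $\|y^TR\hB\|^2=y^T\hP y$ and $\|\hC Rx\|^2=x^T\hQ x$. We will often use the following fact:
\begin{equation}\label{eq:fact}
\begin{gathered}
\text{if $g$ is a constant plus an antistable function, then}\\
\Pi_+(Rg)=RX\ \text{ and }\ \Pi_+(gR)=DR\ \text{ for constant matrices } X,\ D.
\end{gathered}
\end{equation}
Indeed, an input supported on $t\le0$ leaves a free response $e^{\hA t}X$ on $t>0$. The second statement is the transpose of the first.

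\begin{lemma}\label{lem:allpass}
The functions $\Theta:=I_p-\hC R\hQ^{-1}\hC^T$ and $\Omega:=I_m-\hB^T\hP^{-1}R\hB$ are all-pass, and
\begin{equation}\label{eq:anti}
\Theta^\sim\hC R=\hC\hQ^{-1}(sI+\hA^T)^{-1}\hQ,\qquad
R\hB\,\Omega^\sim=\hP(sI+\hA^T)^{-1}\hP^{-1}\hB
\end{equation}
are antistable. The $n$-dimensional space $\calK:=\{\hC Rx: x\in\R^n\}$ is the orthogonal complement of $\Theta\calH_2$ among column vectors. The space $\{y^TR\hB:y\in\R^n\}$ is that of $\calH_2\Omega$ among row vectors.
\end{lemma}

\begin{proof}
Insert $\hC^T\hC=\hQ(sI-\hA)-(sI+\hA^T)\hQ$ in the product of $\Theta^\sim=I+\hC\hQ^{-1}(sI+\hA^T)^{-1}\hC^T$ and $\hC R$. This gives the first identity in \eqref{eq:anti}, from which $\Theta^\sim\Theta=I$ and $\calK\perp\Theta\calH_2$ follow. If $f\perp\Theta\calH_2$, then $g:=\Theta^\sim f$ is antistable, and $f=\Pi_+(\Theta g)=-\hC\,\Pi_+(R\hQ^{-1}\hC^Tg)$ lies in $\calK$ by \eqref{eq:fact}. The statements on $\Omega$ follow by transposition.
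\end{proof}

For another $G\in\calR_n$ we denote by $\Theta_G$ and $\calK_G$ the same objects built from a minimal realization of $G$, with $\Theta_G=I$ and $\calK_G=\{0\}$ if $G=0$. The space $\calK_G$ contains the columns of $G$, and its dimension is the degree of $G$.

\section{Stationarity conditions}\label{sec:stat}

The first-order variations of \eqref{eq:hH} form the space
\[
\calT:=\{\,\delta C\,R\hB+\hC R\,\delta B+\hC R\,\delta A\,R\hB\,\},
\]
where $\delta A,\delta B,\delta C$ range over real matrices. Hence $\hH$ is a stationary point of $\calJ$ exactly when the error $E:=H-\hH$ is orthogonal to $\calT$. Form (iii) below is the matrix version of Walsh's theorem; see \cite{LKD26} for the scalar case and \cite{FO98} for the use of all-pass factors in the MIMO case.

\begin{proposition}\label{prop:stat}
The following are equivalent:
\begin{enumerate}
\item[(i)] $E\perp\calT$;
\item[(ii)] $E^\sim\hC R$, $\ R\hB E^\sim$ and $R\hB E^\sim\hC R$ have no poles in the open left half-plane;
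\item[(iii)] $E=\Theta F\Omega$ for some $F\in\calH_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Orthogonality to all $\hC R\,\delta B$ gives $E=\Theta E_1$ with $E_1\in\calH_2$, by Lemma~\ref{lem:allpass}. Since
\[
\Theta\,\delta C\,R\hB=\delta C\,R\hB-\hC R\,(\hQ^{-1}\hC^T\delta C)\,R\hB\in\calT,
\]
the function $E_1$ is orthogonal to all $\delta C\,R\hB$. Hence $E_1=F\Omega$, which is (iii). If (iii) holds, then $E^\sim=\Omega^\sim F^\sim\Theta^\sim$, and (ii) follows from \eqref{eq:anti}. Finally, for $V\in\calT$, Cauchy's theorem expresses $\langle E,V\rangle$ as a linear combination of the left half-plane residues of the three functions in (ii). So (ii) implies (i).
\end{proof}

Let us write (ii) in the notation of \cite{VGA08}. Take $\hH=\sum_i\hC_i(sI-\hA_i)^{-1}\hB_i^H$, where $\hA_i$ is a Jordan block of size $k_i$ with diagonal $\ha_i$ and superdiagonal $-1$. Put
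\[
\phi_i=[\,1,\ s+\ha_i,\ \dots,\ (s+\ha_i)^{k_i-1}]^T,\qquad
\psi_i=[\,(s+\ha_i)^{k_i-1},\ \dots,\ s+\ha_i,\ 1\,],
\]
and $\hc_i(s)=\hC_i\phi_i$, $\hb_i(s)^H=\psi_i\hB_i^H$. The matrix $(-sI-\hA_i)^{-1}$ differs from $-(s+\ha_i)^{-k_i}\phi_i\psi_i$ by a polynomial, and each of $\phi_i,\psi_i$ has an entry equal to $1$. After the substitution $s\to-s$, condition (ii) therefore becomes
\begin{equation}\label{eq:TI}
\begin{gathered}
E^T(s)\,\hc_i(s)=O(s+\ha_i)^{k_i},\qquad \hb_i(s)^HE^T(s)=O(s+\ha_i)^{k_i},\\
\hb_i(s)^HE^T(s)\,\hc_j(s)=O(s+\ha_i)^{k_i+k_j}\quad\text{whenever }\ha_i=\ha_j .
\end{gathered}
\end{equation}
For $i=j$ these are the conditions of \cite[Theorem~4.8]{VGA08}. Those with $i\ne j$ occur only when an eigenvalue has several Jordan blocks. With them included, \eqref{eq:TI} is equivalent to stationarity.

\section{The distance to systems of lower degree}\label{sec:dist}

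We associate with $\hH$ the number
\begin{equation}\label{eq:kappa}
\kappa:=\max_{x,y\in\R^n\setminus\{0\}}\frac{\|y^TRx\|}{\|y^TR\hB\|\;\|\hC Rx\|}.
\end{equation}
It controls how fast the space $\calK_G$ can turn as $G$ moves away from $\hH$.

\begin{lemma}\label{lem:gap}
Let $G\in\calR_n$ and $\gamma:=\kappa\|G-\hH\|$. Then
\[
\dist(f,\calK_G)\le\gamma\|f\|\quad(f\in\calK),\qquad
\dist(g,\calK)\le\gamma\|g\|\quad(g\in\calK_G).
\]
If $G\in\calR_{n-1}$, then $\gamma\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:fact}, $\Pi_+(\Theta_G^\sim\hC R)=DR$ for a constant matrix $D$. Since $\Theta_G^\sim G$ is antistable,
\[
\|DR\hB\|=\|\Pi_+(\Theta_G^\sim(\hH-G))\|\le\|G-\hH\|.
\]
Apply \eqref{eq:kappa} to each row of $D$ and sum the squares. For $f=\hC Rx$ this gives
\[
\dist(f,\calK_G)=\|DRx\|\le\kappa\|DR\hB\|\,\|\hC Rx\|\le\gamma\|f\|.
\]
If $\dim\calK_G<n$, some nonzero $f\in\calK$ is orthogonal to $\calK_G$. Then $\gamma\ge1$, and the second inequality is trivial. If $\dim\calK_G=n$, the orthogonal projections $\calK\to\calK_G$ and $\calK_G\to\calK$ are adjoint maps between spaces of equal dimension, so they have the same least singular value $\sigma$. The best constant in both inequalities is then $\sqrt{1-\sigma^2}$.
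\end{proof}

The next theorem identifies $\kappa$. Its proof is a state-space form of the classical solution of a singular Nevanlinna--Pick problem by an all-pass function of lower degree \cite{BGR90}. For scalar functions, a related variational description of the $\calH_2$ error is due to Baratchart and Seyfert \cite{BS02}.

\begin{theorem}\label{thm:d}
We have $d=1/\kappa$, and the infimum defining $d$ is attained.
\end{theorem}

\begin{proof}
The last statement of Lemma~\ref{lem:gap} gives $d\ge1/\kappa$. For the converse, take $y$ from a maximizing pair in \eqref{eq:kappa}, scaled so that $\max_x\|y^TRx\|/\|\hC Rx\|=1$. Then $\|y^TR\hB\|=1/\kappa$. Let $Q_y$ be the observability gramian of $(\hA,y^T)$. By the scaling, $\hQ-Q_y$ is positive semidefinite and singular. Hence $\hQ-Q_y=L^TL$, where $L$ has full row rank $r\le n-1$, and
\begin{equation}\label{eq:L}
\hA^TL^TL+L^TL\hA+\hC^T\hC-yy^T=0 .
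\end{equation}
If $r=0$, then $\|\hH\|=1/\kappa$ and we take $G=0$. Suppose that $r\ge1$.

By \eqref{eq:L}, $|\hC x|=|y^Tx|$ for $x\in\ker L$, where $|\cdot|$ is the Euclidean norm. So there is a unit vector $\alpha\in\R^p$ such that $\hC-\alpha y^T$ vanishes on $\ker L$, and we can write $\hC-\alpha y^T=C_1L$. Put $M:=L\hA+C_1^T\hC$. Since $yy^T=(\hC-C_1L)^T(\hC-C_1L)$, equation \eqref{eq:L} reads
\[
L^TM+M^TL=L^TC_1^TC_1L .
\]
It follows that $M$ vanishes on $\ker L$, so $M=-A_1^TL$ for some $A_1\in\R^{r\times r}$. We have obtained
\begin{equation}\label{eq:A1}
A_1^TL+L\hA+C_1^T\hC=0,\qquad A_1^T+A_1+C_1^TC_1=0 .
\end{equation}

The matrix $A_1$ is stable. Indeed, if $A_1v=\lambda v$ with $\re\lambda\ge0$ and $v\neq0$, the second equation forces $\re\lambda=0$ and $C_1v=0$. The first then gives $v^HL(\hA+\bar\lambda I)=0$. Thus $v^HL=0$, which contradicts the rank of $L$.

Let $G:=C_1(sI-A_1)^{-1}L\hB\in\calR_{n-1}$. By \eqref{eq:A1}, the parallel realization of $\hH-G$ has observability gramian
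$\left[\begin{smallmatrix}\hQ&-L^T\\-L&I\end{smallmatrix}\right]$. Therefore
\[
\|\hH-G\|^2=\tr\hB^T(\hQ-L^TL)\hB=\tr\hB^TQ_y\hB=\|y^TR\hB\|^2=\kappa^{-2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:Z}
Let $Z$ solve $\hA Z+Z\hA^T+\hQ^{-1}=0$, and let $\mu:=\lambda_{\max}(\hP^{-1}Z)$. Then $1/\mu\le d^2\le n/\mu$.
\end{corollary}

\begin{proof}
We have $\|y^TRx\|^2=\int_0^\infty y^Te^{\hA t}xx^Te^{\hA^Tt}y\,dt$ and $xx^T\preceq(x^T\hQ x)\hQ^{-1}$. Hence $\|y^TRx\|^2\le(x^T\hQ x)\,y^TZy$, so $\kappa^2\le\mu$. Conversely, write $\hQ^{-1}=\sum_{i=1}^nx_ix_i^T$ with $x_i^T\hQ x_i=1$. Then $y^TZy=\sum_i\|y^TRx_i\|^2\le n\kappa^2y^T\hP y$.
\end{proof}

\section{Global optimality conditions}\label{sec:global}

\subsection{A sufficient condition}

The main step is to show that the component of $G-\hH$ normal to $\calT$ is quadratically small on the whole of $\calR_n$, and not just near $\hH$.

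\begin{lemma}\label{lem:normal}
For every $N\in\calH_2$ orthogonal to $\calT$ and every $G\in\calR_n$,
\[
|\langle N,G-\hH\rangle|\le\frac{\|N\|}{d}\,\|G-\hH\|^2 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:stat}, $N=\Theta F\Omega$, and $\|F\|=\|N\|$. Put $\Delta:=G-\hH$ and $G_1:=\Pi_+(\Delta\Omega^\sim)$. Then $\|G_1\|\le\|\Delta\|$ and $\langle N,\Delta\rangle=\langle\Theta F,G_1\rangle$.

Since $\hH\Omega^\sim$ is antistable, we also have $G_1=\Pi_+(G\Omega^\sim)$. By \eqref{eq:fact}, applied to a minimal realization of $G$, the columns of $G_1$ lie in $\calK_G$. Lemma~\ref{lem:gap} and Theorem~\ref{thm:d} then show that the projection of $G_1$ onto $\Theta\calH_2=\calK^\perp$ has norm at most $(\|\Delta\|/d)\|G_1\|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H\in\calH_2$, and let $\hH$ be a stable model of degree $n$ with poles of any order. Then $\hH$ is a stationary point of $\calJ$ if and only if the tangential interpolation conditions \eqref{eq:TI} hold. In that case, with $\eps=\|H-\hH\|$, every $G\in\calR_n$ satisfies
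\begin{equation}\label{eq:main}
\Bigl(1-\frac{2\eps}d\Bigr)\|G-\hH\|^2\ \le\ \calJ(G)-\calJ(\hH)\ \le\ \Bigl(1+\frac{2\eps}d\Bigr)\|G-\hH\|^2 .
\end{equation}
In particular, $\hH$ is a global minimizer if $\eps\le d/2$, and it is the only one if $\eps<d/2$.
\end{theorem}

\begin{proof}
The equivalence was shown in Section~\ref{sec:stat}. For \eqref{eq:main}, apply Lemma~\ref{lem:normal} with $N=E$ to the identity
\begin{equation}\label{eq:expand}
\calJ(G)-\calJ(\hH)=\|G-\hH\|^2-2\langle E,G-\hH\rangle .\qedhere
\end{equation}
\end{proof}

The hypothesis can be replaced by one that is easy to test, or by one that refers to $H$ rather than $\hH$.

\begin{corollary}\label{cor:test}
Let $e_k:=\dist(H,\calR_k)$, and let $Z$ be as in Corollary~\ref{cor:Z}. A stationary point $\hH$ is the unique global minimizer if
\[
4\eps^2Z\prec\hP\qquad\text{or}\qquad \eps<e_{n-1}/3 .
\]
Thus, when $e_n<e_{n-1}/3$, the best approximation of degree $n$ is unique, and no other stationary point of degree $n$ has error below $e_{n-1}/3$.
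\end{corollary}

\begin{proof}
The first condition says that $4\eps^2\mu<1$, so $2\eps<d$ by Corollary~\ref{cor:Z}. The second gives $d\ge e_{n-1}-\eps>2\eps$. When $e_n<e_{n-1}/3$, any best approximation has degree $n$, is stationary, and satisfies the second condition.
\end{proof}

\begin{example}
In \cite[Section~6]{VGA08}, random perturbations are used to check that $\hH=1/(s+1)^2$ is a local minimizer for
\[
H=\frac{0.25s^2-0.5s+9.25}{s^3+7s^2+19s+9}.
\]
Here $E=\frac14(s-1)^4(s+1)^{-2}(s^3+7s^2+19s+9)^{-1}$, so \eqref{eq:TI} holds, and $\eps^2=49/8928$. With $\hA=\left[\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right]$, $\hB=[0\ \,1]^T$ and $\hC=[1\ \,0]$ we find
\[
\hP=\tfrac14\begin{bmatrix}1&1\\1&2\end{bmatrix},\qquad Z=\begin{bmatrix}2&0\\0&4\end{bmatrix},\qquad \mu=16+8\sqrt2 .
\]
Since $4\eps^2\mu<0.61$, this model with a double pole is the unique \emph{global} minimizer. The bound $d^2\ge1/\mu\approx0.0366$ is close to the exact value $5/128\approx0.0391$.
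\end{example}

\subsection{Sharpness}

We call $\hH$ \emph{diagonal} if it equals $\diag(h_1,\dots,h_k)$ with scalar $h_i\neq0$, possibly bordered by zeros.

\begin{theorem}\label{thm:sharp}
Let $\hH$ be any stable $p\times m$ model of degree $n$, and let $\rho>\frac{mp}{mp+1}$. There is a rational $H\in\calH_2$ with $\|H-\hH\|=\rho d$ for which $\hH$ is stationary but not a local minimizer. If $\hH$ is diagonal, the same holds for every $\rho>1/2$.
\end{theorem}

\begin{proof}
Take a maximizing pair $x,y$ in \eqref{eq:kappa}, scaled so that $\xi:=\hC Rx$ and $\chi:=y^TR\hB$ both have norm $d$. By Theorem~\ref{thm:d}, the scalar function $u:=y^TRx$ also has norm $d$. For standard basis vectors $\alpha\in\R^p$ and $\beta\in\R^m$, put $a:=\hQ^{-1}\hC^T\alpha$ and $c^T:=\beta^T\hB^T\hP^{-1}$, and consider
\[
G_{t,\tau}:=(\hC+t\alpha y^T)\,(sI-\hA+t\,ay^T+\tau\,xc^T)^{-1}\,(\hB+\tau x\beta^T).
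\]
This lies in $\calR_n$ for small $t,\tau$. In its Taylor expansion, the coefficients of $t$, $\tau$ and $t\tau$ are
\[
V_1=\Theta\alpha\chi,\qquad V_2=\xi\beta^T\Omega,\qquad V_{12}=N+(c^TRa)\,\xi\chi,
\quad\text{where } N:=\Theta\alpha u\beta^T\Omega .
\]
The functions $V_1$, $V_2$ and $N$ have norm $d$, and $N\perp\calT$.

We now average over $\alpha$ and $\beta$. Using $\sum\alpha\alpha^T=I_p$ and $\sum\beta\beta^T=I_m$, we get
\[
\sum_{\alpha,\beta}\langle N,(c^TRa)\,\xi\chi\rangle=\langle u,\,vRw\rangle,\qquad
v:=\chi\Omega^\sim\hB^T\hP^{-1},\quad w:=\hQ^{-1}\hC^T\Theta^\sim\xi .
\]
The functions $v$ and $w$ are antistable. From \eqref{eq:anti} and \eqref{eq:lyap},
\[
Rw=\hQ^{-1}(sI+\hA^T)^{-1}\hQ x-Rx,\qquad vR=y^T\hP(sI+\hA^T)^{-1}\hP^{-1}-y^TR .
\]
Hence $\Pi_+(vRw)=-\Pi_+(vRx)=u$, and the sum above equals $d^2$. We can therefore fix $\alpha,\beta$ such that
\[
\langle N,V_{12}\rangle\ge d^2\Bigl(1+\frac1{mp}\Bigr).
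\]

The expansion of $\langle N,G_{t,\tau}-\hH\rangle$ has no linear part. Let $q(t,\tau)$ be its quadratic part. Since $q(1,1)-q(1,-1)=2\langle N,V_{12}\rangle$,
\[
2\rho\,\bigl(|q(1,1)|+|q(1,-1)|\bigr)>4d^2=\|V_1+V_2\|^2+\|V_1-V_2\|^2 .
\]
So $2\rho|q(1,\sigma)|>\|V_1+\sigma V_2\|^2$ for some $\sigma\in\{1,-1\}$. Let $H:=\hH\pm\rho N$, with the sign of $q(1,\sigma)$. Then $\hH$ is stationary, and \eqref{eq:expand} gives
\[
\calJ(G_{t,\sigma t})-\calJ(\hH)=t^2\bigl(\|V_1+\sigma V_2\|^2-2\rho|q(1,\sigma)|\bigr)+O(t^3),
\]
which is negative for small $t\ne0$.

If $\hH$ is diagonal, use a block diagonal minimal realization. The triangle and Cauchy--Schwarz inequalities in \eqref{eq:kappa} give $\kappa(\hH)\le\max_i\kappa(h_i)$, and vectors supported on one block give equality. Thus $d(\hH)=d(h_i)$ for some $i$. Apply the case $m=p=1$ to that entry and leave the others unchanged. Stationarity is preserved because $\Theta$ and $\Omega$ are diagonal.
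\end{proof}

\begin{remark}
The matrix $\hA$ of a minimal realization has at most $\min(m,p)$ nontrivial invariant factors $q_i$, and the diagonal model with $h_i=1/q_i$ has the same Jordan form. The constant $1/2$ in Theorem~\ref{thm:main} is therefore optimal for every $m$, $p$ and every possible Jordan form. For $n=1$ we have $e_0^2=d^2+\eps^2$ at a stationary point, so the constant $1/3$ in Corollary~\ref{cor:test} cannot be raised above $1/\sqrt5$.
\end{remark}

\section{Consequences for algorithms}\label{sec:algs}

A computed model satisfies \eqref{eq:TI} only approximately. The following bound allows for this.

\begin{proposition}
Let $\hH$ be any stable model of degree $n$, and write $H-\hH=E_T+E_N$ with $E_T\in\calT$ and $E_N\perp\calT$. If $\vartheta:=1-2\|E_N\|/d$ is positive, then
\[
\calJ(\hH)-\inf_{\calR_n}\calJ\le\|E_T\|^2/\vartheta .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:expand} and Lemma~\ref{lem:normal},
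$\calJ(G)-\calJ(\hH)\ge\vartheta\|G-\hH\|^2-2\|E_T\|\,\|G-\hH\|\ge-\|E_T\|^2/\vartheta$.
\end{proof}

A step of the iterative rational Krylov algorithm (IRKA) \cite{GAB08} replaces a model $G$ by the model $G^+$ of degree $n$ that interpolates $H$ at the points and directions determined by $G$. Equivalently, $H-G^+$ is orthogonal to the space $\calT$ attached to $G$ \cite{MBDG23}. This form also covers higher-order poles, and we take it as the definition. Local convergence was proved in \cite{FBG12} for state-space-symmetric SISO systems. The next result needs no symmetry. We use the fact that the stable systems of degree $n$ form an embedded submanifold of $\calH_2$ with tangent space $\calT$ at $\hH$ \cite[Theorem~4.1]{MBDG23}.

\begin{proposition}
Let $\hH$ be stationary with $\eps<d/2$. For $G$ near $\hH$ there is a unique $G^+$ near $\hH$, and the derivative of $G\mapsto G^+$ at $\hH$ has norm at most $2\eps/d$. Hence IRKA converges locally to the global minimizer $\hH$, with asymptotic rate at most $2\eps/d$.
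\end{proposition}

\begin{proof}
Let $g(z)$ be a local parameterization of the manifold with $g(0)=\hH$. The step is defined by the equations $\langle H-g(z^+),\partial_ig(z)\rangle=0$. Put
\[
S_{ij}:=\langle\partial_ig(0),\partial_jg(0)\rangle,\qquad W_{ij}:=\langle E,\partial_i\partial_jg(0)\rangle .
\]
Since $S\succ0$, the implicit function theorem defines $z\mapsto z^+$ near $0$, with derivative $S^{-1}W$. Apply Lemma~\ref{lem:normal} to $G=g(tz)$ and let $t\to0$. This gives $|z^TWz|\le(2\eps/d)\,z^TSz$. As $W$ is symmetric, $S^{-1}W$ has norm at most $2\eps/d$ for the inner product defined by $S$.
\end{proof}

\section{The complexity of global optimality}\label{sec:hard}

In this section transfer functions are given by rational coefficients written in binary, and $n$ is part of the input.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item[(i)] For $m=p=1$, it is coNP-hard to decide whether a given stationary point of degree $n$ is a global minimizer of $\calJ$, even if it is known to be a strict local minimizer.
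\item[(ii)] For $m=p=1$, it is NP-hard to decide whether $\inf_{\calR_n}\calJ$ is at most a given rational number.
\item[(iii)] For $p=1$ and variable $m$, unless $\mathrm P=\mathrm{NP}$, no algorithm computes $\inf_{\calR_n}\calJ$ to within a factor $1+\nu$ in time polynomial in the input length and $1/\nu$.
\end{enumerate}
\end{theorem}

The proof uses a sum of $2n$ lightly damped modes of almost equal energy. A good approximation must keep $n$ of them. We choose the residues so that the interaction between the discarded modes is the square of a subset sum.

\begin{proof}
We reduce from the following \emph{zero-sum problem}: given nonzero row vectors $w_1,\dots,w_\ell\in\mathbb Z^m$, is there a nonempty subfamily with sum zero? It is NP-hard for $m=1$: append the negative of the target to an instance of subset sum with positive integers. It is also NP-hard for entries in $\{0,\pm1\}$: append $(-1,\dots,-1)$ to the incidence vectors of an instance of exact cover \cite{Karp72}.

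Let $\Lambda:=\ell+\max_k\|w_k\|_1$. The symbol $O(\eta^a)$ denotes a quantity bounded in norm by $\eta^a$ times a polynomial in $\Lambda$ that does not depend on the instance. We take $\eta$ to be the reciprocal of a sufficiently large fixed integer polynomial in $\Lambda$. We work in the complexification of $\calH_2$.

\medskip\noindent\emph{Step 1: the modes.}
Let $n:=2\ell$, and let $k$ range over $\{\pm1,\dots,\pm2\ell\}$. Put $u_k:=2\ell\,w_{|k|}$ for $|k|\le\ell$, and $u_k:=(1,0,\dots,0)$ otherwise. Call an index set $U$ \emph{admissible} if $U=-U$ and $|U|=n$, and define
\[
\Phi(U):=\Bigl|\sum_{k\in U}u_k\Bigr|^2,\qquad U_0:=\{k:|k|>\ell\}.
\]
Then $\Phi(U_0)=4\ell^2$. For a yes-instance, some admissible $U$ has $\Phi(U)\le4(\ell-1)^2\le\Phi(U_0)-4$. For a no-instance, every admissible $U\ne U_0$ has $\Phi(U)\ge4(\ell+1)^2\ge\Phi(U_0)+4$. Set
\[
\delta_k:=\frac{\eta^2(1+k^2)|u_k|^2}{2(1+\eta^2|u_k|^2)},\qquad z_k:=\delta_k-\ii k,\qquad
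\varphi_k:=\frac{\eta(1-\ii k)\,u_k}{s+z_k},\qquad H_0:=\sum_k\varphi_k .
\]
The function $H_0$ is real and stable. The Gram matrix of the modes is
\[
\Gamma_{kl}=\langle\varphi_k,\varphi_l\rangle=\eta^2u_ku_l^T\,\frac{1+kl-\ii(k-l)}{\delta_k+\delta_l-\ii(k-l)} .
\]
Thus $\Gamma_{kk}=1+\eta^2|u_k|^2$, while $\Gamma_{kl}=\eta^2u_ku_l^T\bigl(1+\ii\frac{1+kl}{k-l}\bigr)+O(\eta^4)$ for $k\ne l$. Consequently
\begin{equation}\label{eq:Gamma}
\Gamma=I+O(\eta^2),\qquad \sum_{k,l\in U}(\Gamma-I)_{kl}=\eta^2\Phi(U)+O(\eta^4).
\end{equation}

Let $\theta=\prod_j(s-\zeta_j)/(s+\bar\zeta_j)$, with $\re\zeta_j>0$, be a real scalar all-pass function. Let $\Pi_\theta$ be the orthogonal projector onto $\theta\calH_2$. Its kernel $\mathcal M_\theta$ consists of the strictly proper row vectors with denominator $\prod_j(s+\bar\zeta_j)$. Since $p=1$, the set $\calR_n$ is the union of the real spaces $\mathcal M_\theta$ over all $\theta$ of degree at most $n$. With $t_k:=\theta(z_k)$, partial fractions give
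\begin{equation}\label{eq:proj}
\Pi_\theta\varphi_k=t_k\,\theta\varphi_k,\qquad \|\varphi_k-\Pi_\theta\varphi_k\|^2=(1-|t_k|^2)\,\Gamma_{kk}.
\end{equation}
Put
\[
\sigma(\zeta,z):=1-\Bigl|\frac{z-\zeta}{z+\bar\zeta}\Bigr|^2=\frac{4\re\zeta\,\re z}{|z+\bar\zeta|^2}\in(0,1].
\]
Then $|t_k|^2=\prod_j(1-\sigma(\zeta_j,z_k))$, so $1-|t_k|^2\le\sum_j\sigma(\zeta_j,z_k)$.

If $\re\zeta>\eta$, then $\sigma(\zeta,z_k)\le4\delta_k/\eta=O(\eta)$ for all $k$. Suppose instead that $\re\zeta\le\eta$, and let $k(\zeta)$ be an index for which $\im z_k$ is nearest to $\im\zeta$. For $k\ne k(\zeta)$ we have $|z_k+\bar\zeta|\ge1/2$, so $\sigma(\zeta,z_k)=O(\eta^3)$. In both cases
\begin{equation}\label{eq:one}
\sum_k\sigma(\zeta,z_k)\le1+O(\eta^3).
\end{equation}

\medskip\noindent\emph{Step 2: the instance.}
For admissible $U$, let $\theta_U$ have the zeros $z_k$, $k\notin U$. Then $\theta_U(z_k)=0$ for $k\notin U$. For $k\in U$ we have $\theta_U(z_k)=1+O(\eta^2)$ and $1-|\theta_U(z_k)|^2=O(\eta^4)$. With $b:=\theta_{U_0}$, define
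\[
\hH:=H_0-\Pi_bH_0,\qquad H:=\hH+\Pi_{b^2}H_0=\hH+b^2F,\qquad F:=\sum_{k\in U_0}b(z_k)^2\varphi_k .
\]
By \eqref{eq:proj}, $H$ and $\hH$ have rational coefficients and can be computed in polynomial time. Also $\hH\in\mathcal M_b$ and $\hH=\sum_{k\notin U_0}\varphi_k+O(\eta^2)$. Let
\[
j(\theta):=\|\Pi_\theta H\|^2=\min_{G\in\mathcal M_\theta}\calJ(G),\qquad\text{so that}\quad j(b)=\calJ(\hH).
\]
We have $H=H_0-Y$, where $Y:=\Pi'H_0$ and $\Pi':=\Pi_b-\Pi_{b^2}$ is an orthogonal projector. Since $\|\Pi'\varphi_k\|^2=(|b(z_k)|^2-|b(z_k)|^4)\Gamma_{kk}=O(\eta^4)$ for all $k$,
\begin{equation}\label{eq:Y}
Y=O(\eta^2),\qquad \langle\varphi_k,Y\rangle=\langle\Pi'\varphi_k,Y\rangle=O(\eta^4).
\end{equation}

Call $\theta$ \emph{adapted to $U$} if
\[
t_k=O(\eta)\quad(k\notin U),\qquad t_k=1+O(\eta)\ \text{ and }\ 1-|t_k|^2=O(\eta^3)\quad(k\in U).
\]
For such $\theta$, \eqref{eq:proj} gives $\Pi_\theta H_0=\sum_{k\in U}\varphi_k+O(\eta)$, so $\langle\Pi_\theta H_0,Y\rangle=O(\eta^3)$ by \eqref{eq:Y}. Moreover $\|\Pi_\theta H_0\|^2=\sum_{k,l}t_k\bar t_l\Gamma_{kl}$. With \eqref{eq:Gamma} this yields
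\begin{equation}\label{eq:j}
j(\theta)=n+\eta^2\Phi(U)+\sum_{k\notin U}|t_k|^2+O(\eta^3).
\end{equation}
In particular, $j(\theta_U)=n+\eta^2\Phi(U)+O(\eta^3)$.

\medskip\noindent\emph{Step 3: if $\deg\theta\le n$ and $j(\theta)\le j(b)$, then $\theta$ is adapted to an admissible set.}
By \eqref{eq:Gamma} and \eqref{eq:Y}, $\sum_k|t_k|^2=j(\theta)+O(\eta^2)\le n+O(\eta^2)$. As there are $2n$ indices,
\begin{equation}\label{eq:mass}
n-O(\eta^2)\le\sum_k(1-|t_k|^2)\le\sum_j\sum_k\sigma(\zeta_j,z_k).
\end{equation}
By \eqref{eq:one}, $\theta$ has exactly $n$ zeros, and each inner sum is at least $1-O(\eta^2)$. Hence $\re\zeta_j\le\eta$, and $\sigma(\zeta_j,z_k)\ge1-O(\eta^2)$ for $k=k(\zeta_j)$. This gives $t_k=O(\eta)$ for these indices.

Let $U$ be the set of the remaining indices, so that $|U|\ge n$. For $k\in U$ we have $1-|t_k|^2=O(\eta^3)$ and
\[
t_k=\prod_j\Bigl(1-\frac{2\re\zeta_j}{z_k+\bar\zeta_j}\Bigr)=1+O(\eta).
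\]
The first inequality in \eqref{eq:mass} now forces $|U|=n$. Finally $U=-U$, because $\theta$ is real and so $|t_{-k}|=|t_k|$.

\medskip\noindent\emph{Step 4: competitors of $\hH$.}
Suppose that $\theta$ has degree at most $n-1$, or is adapted to an admissible $U\ne U_0$. Then $\sum_{k\notin U_0}|t_k|^2\ge1-O(\eta)$. In the first case this follows from \eqref{eq:one}, and in the second from the fact that $U$ contains an index outside $U_0$. By \eqref{eq:Gamma} and \eqref{eq:proj},
\begin{equation}\label{eq:far}
\dist(\hH,\mathcal M_\theta)=\|\Pi_\theta\hH\|\ge1/2 .
\end{equation}
Thus $\hH$ has degree exactly $n$, with $d\ge1/2$ and $\Theta=b$. It is stationary, because $\calT\subset\mathcal M_{b^2}$ and $E=b^2F$.

Suppose next that $\theta$ is adapted to $U_0$. Let $G\in\mathcal M_\theta$ and $\Delta:=G-\hH$, and put
\[
G_1:=\Pi_+(b^\sim G)=\Pi_+(b^\sim\Delta),\qquad G_2:=\Pi_+(b^\sim G_1).
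\]
By \eqref{eq:fact}, the entries of $G_1$ and $G_2$ lie in $\calK_G$, and in particular $G_2\in\mathcal M_\theta$. Lemma~\ref{lem:gap} gives $\|G_2\|\le(\|\Delta\|/d)\|G_1\|\le2\|\Delta\|^2$. By \eqref{eq:proj}, $F-\Pi_\theta F=O(\eta^{3/2})$. Hence
\[
\langle E,\Delta\rangle=\langle F,G_2\rangle=\langle F-\Pi_\theta F,G_2\rangle=O(\eta^{3/2})\,\|\Delta\|^2 .
\]
By \eqref{eq:expand}, $\calJ(G)>\calJ(\hH)$ unless $G=\hH$.

\medskip\noindent\emph{Step 5: conclusion.}
By Steps 3 and 4, every $G\in\calR_n\setminus\{\hH\}$ with $\calJ(G)\le\calJ(\hH)$ lies in a space $\mathcal M_\theta$ with $j(\theta)\le j(b)$ and $\theta$ adapted to an admissible $U\ne U_0$. By \eqref{eq:far}, $\|G-\hH\|\ge1/2$, so $\hH$ is always a strict local minimizer. By \eqref{eq:j}, $\Phi(U)\le\Phi(U_0)+O(\eta)$.

For a no-instance this is impossible. Then $\hH$ is the global minimizer, and
\[
\inf_{\calR_n}\calJ=n+4\ell^2\eta^2+O(\eta^3).
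\]
For a yes-instance, a suitable $\theta_U$ gives
\[
\inf_{\calR_n}\calJ\le n+(4\ell^2-4)\eta^2+O(\eta^3)<\calJ(\hH).
\]
Taking $m=1$ proves (i), and also (ii) with the threshold $n+(4\ell^2-2)\eta^2$. For entries in $\{0,\pm1\}$, the number $1/\eta$ is polynomial in the size of the instance. The relative gap between the two cases is then at least the inverse of a polynomial, which proves (iii).
\end{proof}

\section{The discrete-time case}\label{sec:DT}

The map
\[
F(z)\ \mapsto\ \frac{\sqrt2}{1-s}\,F\Bigl(\frac{1+s}{1-s}\Bigr)
\]
is an isometry from the discrete-time space $\calH_2$ of strictly causal systems onto the continuous-time one. It acts on realizations by
\[
(A,B,C)\mapsto\bigl((I+A)^{-1}(A-I),\ \sqrt2\,(I+A)^{-1}B,\ C\bigr),
\]
and it preserves the McMillan degree. It therefore preserves stationarity, local and global optimality, and the numbers $\eps$ and $d$.

Consequently \eqref{eq:main}, Theorem~\ref{thm:sharp} and Theorem~\ref{thm:hard} hold in discrete time. In the last of these, the factor $\sqrt2$ is removed by rescaling both $H$ and $\hH$. Theorem~\ref{thm:d} holds with $R=(zI-\hA)^{-1}$ in \eqref{eq:kappa}. Corollaries~\ref{cor:Z} and~\ref{cor:test} hold, with the same proofs, when $\hP$ and $\hQ$ are the discrete-time gramians and $Z$ solves the Stein equation $\hA Z\hA^T+\hQ^{-1}=Z$.

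\section{Conclusion}\label{sec:conc}

We have shown that the tangential interpolation conditions, with poles of any order, imply global $\calH_2$-optimality whenever the error is at most half the distance from the reduced model to the systems of lower degree. This threshold is exact for every SISO model and every diagonal model. Without a bound on the error, recognizing the global minimizer is coNP-hard.

Two constants remain undetermined. For a given nondiagonal MIMO model, we locate the exact threshold only between $d/2$ and $\frac{mp}{mp+1}d$. For the criterion stated in terms of $e_{n-1}$, the best constant lies between $1/3$ and $1/\sqrt5$.

\end{document}
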